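\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathcal K}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\vt}{\vartheta}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\jy}{\langle y\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Stable and generic blow-up]{On stable and generic blow-up for a non-local parabolic system arising from the Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
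\subjclass{Primary: 35B44, 35Q30; Secondary: 35B35, 35K57}
\keywords{Stretched solutions, non-local parabolic system, spiky data, stable blow-up, generic blow-up, blow-up pattern}

\begin{abstract}
We study the infinite-energy solutions of the three-dimensional Navier--Stokes equations that are periodic in two variables and linear in the third. Ohkitani and Gibbon found numerically that an Euler flow of this kind blows up, and that the singularity seems to survive viscosity. We prove that the singularity is robust in three senses. It is \emph{stable}: for every viscosity there is an open set of data, with no symmetry, that blow up with a universal Gaussian pattern. It is \emph{generic}: a dense set of continuous data blow up in this way for all small viscosities, and a residual set do so along a sequence of viscosities tending to zero. It is \emph{persistent}: if a smooth datum has four-fold rotational symmetry about its unique point of strongest compression and its Euler flow blows up, then so do its Navier--Stokes flows for all small viscosities, and the blow-up times converge.
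\end{abstract}
\maketitle

\section{Introduction}

In 1999 Gibbon, Fokas and Doering \cite{gfd} studied a generalisation of the Burgers vortex in which the stretching rate is itself an unknown. They observed that the unforced three-dimensional Navier--Stokes equations, with viscosity $\nu\ge0$, admit velocity fields
\[
\big(u(x,t),\,x_3\,\gamma(x,t)\big),\qquad x=(x_1,x_2),\quad u=(u_1,u_2).
\]
Let $x$ range over a flat torus $\T=\R^2/\Lambda$, and let a bar denote the average over $\T$. Then the compression rate $w=-\gamma$ and the axial vorticity $\om$ satisfy
\begin{align}
&w_t+u\cdot\nabla w=\nu\Delta w+w^2-2\,\ol{w^2},\label{s1}\\
&\om_t+u\cdot\nabla\om=\nu\Delta\om-w\,\om,\label{s2}\\
&\dv u=w,\qquad \curl u=\om,\qquad \ol u=0,\label{s3}
\end{align}
with data $(w_0,\om_0)$ of zero average. The non-local term in \eqref{s1} comes from the pressure, and the condition $\ol u=0$ fixes the frame of reference.

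Ohkitani and Gibbon \cite{og} computed solutions of \eqref{s1}--\eqref{s3} from simple smooth data. Their results indicated finite-time blow-up for $\nu=0$, and they reported that the singularity apparently persists for $\nu>0$. Constantin \cite{c} then proved the inviscid blow-up by integrating \eqref{s1} along particle paths; for axisymmetric inviscid flows see \cite{gms,xb}. This integration is not available when $\nu>0$. Even when $\nu=0$ it does not locate the particles, so it does not give the shape of the singularity.

The effect of viscosity cannot be taken for granted. The planar analogue of \eqref{s1}--\eqref{s3} is the Proudman--Johnson equation. It blows up without viscosity \cite{cisy}, and a stable inviscid regime was described by Collot, Ibrahim and Lin \cite{cil}, but Chen and Okamoto \cite{co} proved that its viscous solutions are global. For a different three-dimensional ansatz, numerical and asymptotic evidence of viscous blow-up was given in \cite{gm}. The recent finite-energy Navier--Stokes singularities of OpenAI, see the proof by Lei and Ren \cite{lr}, are driven by a specially constructed external force.

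The computations of \cite{og} suggest more than the existence of some singular solution. They suggest that viscous blow-up occurs for ordinary data. This leads to the three questions treated here. Is there a viscous blow-up that is stable under all perturbations within \eqref{s1}--\eqref{s3}? Is blow-up typical at high Reynolds number? Does the Euler singularity of a given simple datum, such as $\gamma_0=\om_0=\sin x_1\sin x_2$, persist for small $\nu>0$? We know of no published answer to any of them. We answer all three affirmatively, in the precise sense of section \ref{sec:mr}.

Our starting point is the proof of diffusion-driven blow-up given by Kavallaris and Suzuki \cite{ks} for a non-local Gierer--Meinhardt equation, which builds on \cite{fm,hy,ln}. Their idea is that an inhibitor acting through a spatial average cannot restrain a narrow spike. A pointwise bound on the spike, obtained from the maximum principle, controls the average. A continuity argument preserves this control, and the peak then blows up as in the local equation.

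After a shift, \eqref{s1} has the same activator--inhibitor form, see \eqref{W}. Two difficulties are new. First, the drift $u$ spreads the spike, so the average does not stay bounded; only its ratio to the peak tends to zero, and it does so logarithmically. Second, there is no radial symmetry, and the drift might fold the spike into filaments that viscosity destroys. We therefore replace the radial gradient estimate of \cite{ks} by barriers that also dominate the non-local drift.

Several other tools are borrowed. For radial inviscid flows, the variable $|x|^2$ turns \eqref{s1} into the equation of \cite{cil}. Our profile, its logarithmic width and the normalisation at the peak correspond to theirs. Comparison with weights for a non-local linearised operator is used in one dimension in \cite{cpt}. A singular weight is combined with a high-order norm to handle viscosity in \cite{hw}. The symmetrised Biot--Savart kernel of section \ref{sec:sym} is from \cite{ej}.

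Section \ref{sec:pre} fixes the notation and introduces rescaled variables. The main results are stated in section \ref{sec:mr} and proved in sections \ref{sec:st}, \ref{sec:gen} and \ref{sec:sym}. Section \ref{sec:rate} determines the blow-up rate and pattern, and section \ref{sec:con} lists what remains open.

\section{Preliminaries}\label{sec:pre}

We write $B_r=\{|y|<r\}$ and $\jy=(1+|y|^2)^{1/2}$. Tensors carry the Euclidean norm. Let $\mathcal X$ be the space of pairs of continuous functions on $\T$ with zero average, with the supremum norm. Let $\K$ be the gradient of the Green function of $\Delta$ on $\T$, so that $u=\K*w+\K^\perp*\om$. Then
\begin{equation}\label{ker}
\K=\K_0+\mathcal R,\qquad \K_0(x)=\frac{x}{2\pi|x|^2},
\end{equation}
where $\mathcal R$ is odd, and smooth away from $\Lambda\setminus\{0\}$.

Since $\nabla u$ is a singular integral of $(w,\om)$, the usual local theory applies; see \cite[Chapter 3]{mb} for the energy method.
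\begin{itemize}
\item For $\nu\ge0$, smooth data give a unique smooth solution on a maximal interval $[0,T_\nu)$. If $T_\nu<\infty$, then $w$ is unbounded. Indeed, a bound on $w$ bounds $\om$, and the Beale--Kato--Majda argument applies.
\item For fixed smooth data and $t_1<T_0$, the viscous solutions exist on $[0,t_1]$ for small $\nu$. They converge there to the inviscid one in every $C^k$.
\item For $\nu>0$ the system is semilinear parabolic and locally well posed in $\mathcal X$. For $t>0$ the set of data with $T_\nu>t$ is open, the solution at time $t$ is smooth, and it depends continuously in $C^5$ on the data.
\end{itemize}

Given a constant $c\ge0$, let $\ol W$ solve $\ol W{}'=2\ol{w^2}-\ol W{}^2$ with $\ol W(0)=c$. Then $W=w+\ol W$ is defined on $[0,T_\nu)$ and satisfies
\begin{equation}\label{W}
W_t+u\cdot\nabla W=\nu\Delta W+W^2-2\,\ol W\,W,\qquad W_0=w_0+c .
\end{equation}

For $\nu=0$ let $X$ be the flow of $u$ and $J$ its Jacobian. Put $\Phi=\exp\int_0^t\ol W$ and $\tau=\int_0^t\Phi^{-2}$. Along particle paths $\Phi W/J$ is constant, and hence $(1/(\Phi J))'=-W_0\Phi^{-2}$. Since $\ol J=1$, we recover Constantin's formulas \cite{c}:
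\begin{equation}\label{lag}
J=\frac1{\Phi(1-\tau W_0)},\quad W\circ X=\frac{W_0}{\Phi^2(1-\tau W_0)},\quad \om\circ X=\frac{\om_0}{J},\quad \Phi=\ol{(1-\tau W_0)^{-1}} .
\end{equation}
In either time direction the solution stays smooth as long as $1-\tau W_0>0$, and $dt=\Phi^2d\tau$.

We next rescale, for any $\nu\ge0$. Fix $\mu\in(0,1]$. Suppose that $a(t)$ is a smooth curve of critical points of $W$ with $M=W(a,t)>0$ and $\Delta W(a,t)<0$. Define $\de>0$ by $\de^2\Delta W(a,t)=-4\mu M$, and set
\[
y=\frac{x-a}{\de},\qquad ds=M\,dt,\qquad V=\frac WM,\qquad \Om=\frac\om M,\qquad v=\frac{u-\dot a}{M\de}-\frac{\de_s}{\de}\,y,
\]
\[
m=\frac{\ol W}{M},\qquad \ep=\frac{\nu}{M\de^2},\qquad \kappa=-m-2\frac{\de_s}{\de}.
\]
The functions $V,\Om$ are $\de^{-1}\Lambda$-periodic. At $y=0$ we have $V=1$, $\nabla V=0$ and $\Delta V=-4\mu$. Evaluating \eqref{W} at $a$ gives
\begin{equation}\label{M}
M_s/M=1-2m-4\mu\ep,
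\end{equation}
and therefore
\begin{align}
&V_s+v\cdot\nabla V=\ep(\Delta V+4\mu V)+V^2-V,\label{V}\\
&\Om_s+v\cdot\nabla\Om=\ep\Delta\Om-(1+V-3m-4\mu\ep)\Om,\label{O}\\
&\dv v=V+\kappa,\qquad\curl v=\Om .\label{dc}
\end{align}
The gradient and the Laplacian of \eqref{V} yield, at $y=0$,
\begin{equation}\label{mod}
(\nabla^2V)\,v=\ep\nabla\Delta V,\qquad 2\nabla v:\nabla^2V+v\cdot\nabla\Delta V=\ep(\Delta^2V-16\mu^2)-4\mu .
\end{equation}
By \eqref{M}, blow-up follows if the relative inhibition $m$ and the relative viscosity $\ep$ stay small.

On the whole plane, with $\mu=1$ and $\ep=\kappa=\Om=0$, there is the steady state $V=G$, $v=U$, where
\[
G=e^{-\si},\qquad U=\K_0*G=\frac{1-G}{2\si}\,y,\qquad \si=|y|^2 .
\]
In the frame that follows the peak, the linearised operator is
\[
\mathcal Lg=-U\cdot\nabla g+(2G-1)g-v^0[g]\cdot\nabla G,\qquad v^0[g]=\K_0*g-(\K_0*g)(0).
\]

Finally, $D^-$ denotes the upper left Dini derivative in $s$. We shall use repeatedly that $D^-$ of a maximum is at most the $s$-derivative at any point where the maximum is attained.

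\section{Main Results}\label{sec:mr}

Let $\mathcal D$ be the closed Voronoi cell of $\Lambda$ about $0$, and fix $r_0$ with $B_{4r_0}\subset\mathcal D$. Fix a smooth radial cut-off $0\le\chi\le1$, equal to $1$ on $B_{r_0}$ and supported in $B_{2r_0}$. The spike $\varphi_\de$ is the periodic extension of $\chi(x)e^{-|x|^2/\de^2}$.

Our first result is that all data near a tall narrow spike blow up.

\begin{theorem}\label{t1}
There is $\de_*>0$, depending only on $\Lambda$ and $\chi$, with the following property. Let $0<\de_0\le\de_*$, $A>0$ and $x_0\in\T$. Assume that the viscosity and the smooth data satisfy
\begin{equation}\label{hyp}
0\le\nu\le A\de_0^7,\qquad \big\|w_0-A\big(\varphi_{\de_0}(\cdot-x_0)-\ol{\varphi_{\de_0}}\big)\big\|_{C^5}+\|\om_0\|_{C^5}<A\de_0^7 .
\end{equation}
Then the solution of \eqref{s1}--\eqref{s3} blows up at a time $T_\nu\le2/A$.
\end{theorem}

\begin{rem}
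No symmetry is assumed, and any viscosity is allowed if $A$ is large. All these solutions have the same rate and pattern of blow-up, see Theorem \ref{t4}.
\end{rem}

For $\nu>0$ let $\mathcal B_\nu\subset\mathcal X$ be the set of data whose solution satisfies \eqref{hyp} at some positive time, for some $\de_0\le\de_*$, $A$ and $x_0$. By continuous dependence $\mathcal B_\nu$ is open, and by Theorem \ref{t1} its elements blow up. The next result shows that these sets fill the phase space, in the sense of category, as $\nu\to0$.

\begin{theorem}\label{t2}
There is a dense subset of $\mathcal X$, consisting of smooth data, each of which belongs to $\mathcal B_\nu$ for all sufficiently small $\nu>0$. Consequently, for any sequence $\nu_j\downarrow0$, the data that belong to $\mathcal B_{\nu_j}$ for infinitely many $j$ form a dense $G_\de$ subset of $\mathcal X$.
\end{theorem}

\begin{rem}
Up to a rescaling of time and amplitude, dividing $\nu$ by $\lambda$ is the same as multiplying the data by $\lambda$. So at any fixed viscosity, the ray through a generic point of $\mathcal X$ contains arbitrarily large data that blow up stably.
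\end{rem}

Theorem \ref{t2} does not decide the fate of a prescribed datum. Under a discrete symmetry we can decide it, with no closeness to any profile.

\begin{theorem}\label{t3}
Let $\Lambda$ be a square lattice, and let the smooth data $w_0,\om_0$ be invariant under the rotation by $\pi/2$ about $0$. Assume that $w_0$ attains its maximum over $\T$ only at $0$, and that $\Delta w_0(0)<0$. Then $T_\nu<\infty$ for all sufficiently small $\nu\ge0$, and $T_\nu\to T_0$ as $\nu\to0$.
\end{theorem}

\begin{rem}
The theorem covers $\gamma_0=\om_0=\sin x_1\sin x_2$: move the origin to $(\pi/2,-\pi/2)$ and use the lattice generated by $(\pi,\pm\pi)$.
\end{rem}

\begin{rem}
If instead $\Delta w_0(0)=0$, the symmetry gives $w_0\ge w_0(0)-C|x|^4$. Then $\Phi\ge c(\tau_*-\tau)^{-1/2}$ in \eqref{lag}, where $\tau_*=1/\max W_0$, so $T_0=\infty$. Hence, among symmetric data with a unique maximum at $0$, every Euler blow-up persists for small viscosity.
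\end{rem}

\section{Proof of Theorem \ref{t1}}\label{sec:st}

In this section $\mu=1$, and the constants $C,c>0$ depend only on $\Lambda$ and $\chi$. We first construct a norm in which $\mathcal L$ is dissipative.

Let $\mathcal Y$ be the space of smooth real functions $g$ on $\R^2$ such that $g$, $\nabla g$ and $\Delta g$ vanish at $0$, and
\[
\|g\|_{\mathcal Y}=\|g\|_{C^3(B_1)}+\sup\jy|g|<\infty .
\]
Let $g_k(\si)$, $k\ge0$, be the angular Fourier coefficients of $g$, and put
\[
\beta=\lim_{\si\to0}g_2(\si)/\si,\qquad h_2=g_2-\beta\si G,\qquad h_k=g_k\quad(k\ne2).
\]
By Taylor's formula,
\begin{equation}\label{tay}
|\beta|\le C\|g\|_{\mathcal Y},\qquad |h_k|\le C\|g\|_{\mathcal Y}\min\{\si^{3/2},\si^{-1/2}\}.
\end{equation}

Let $g\in\mathcal Y$ have compact support. Since $\dv v^0[g]$ vanishes at $0$, an expansion to second order shows that $\mathcal Lg\in\mathcal Y$. Identifying $y$ with $z\in\mathbb C$, we have
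\[
-v^0[g]\cdot\nabla G=\frac G\pi\int_{\R^2}\operatorname{Re}\Big(\frac z{z-\zeta}+\frac z\zeta\Big)g(\zeta)\,d\zeta .
\]
Expanding the kernel in geometric series for $|\zeta|<|z|$ and for $|\zeta|>|z|$ gives
\[
(\mathcal Lg)_k=-\ell g_k+GP_kg_k-\mathbf 1_{k=2}\,\frac{\si G}2\int_0^\infty g_2(\xi)\frac{d\xi}\xi .
\]
Here $\ell h=(1-G)h'+(1-2G)h$, and
\begin{align*}
P_kh&=\frac12\int_0^\si\big[(\xi/\si)^{k/2}+(\si/\xi)^{k/2}\big]h(\xi)\,d\xi, &&k\le2,\\
P_kh&=\frac12\int_0^\si(\xi/\si)^{k/2}h(\xi)\,d\xi-\frac12\int_\si^\infty(\si/\xi)^{k/2}h(\xi)\,d\xi, &&k\ge3 .
\end{align*}
Set $Q=\int_0^\si\xi e^{-\xi}d\xi=1-G-\si G$, so that $\ell(\si G)=GQ$. In the coordinates $(\beta,h_k)$, the operator $\mathcal L$ acts as
\begin{equation}\label{coord}
\beta\mapsto-\frac\beta2-\frac12\int_0^\infty h_2\frac{d\xi}\xi,\qquad h_k\mapsto-\ell h_k+GP_kh_k+\mathbf 1_{k=2}\,\beta\si GS,
\end{equation}
where
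\[
S=\frac{1-G}2-\frac Q\si+\frac1{2\si^2}\int_0^\si\xi^2e^{-\xi}d\xi .
\]
As $e^{-\xi}$ decreases, $Q\le\si(1-G)/2$. The last term of $S$ is at most $Q/(2\si)$. Hence
\begin{equation}\label{S}
0\le S\le(1-G)/2 .
\end{equation}

Let $P^+$ be $P_3$ with the minus sign replaced by a plus sign. Define $\mathcal A_k=\ell-GP_2$ for $k\le2$, and $\mathcal A_k=\ell-GP^+$ for $k\ge3$. The kernels of $P_2$ and $P^+$ dominate the modulus of the kernel of $P_k$ in the respective ranges.

\begin{lemma}\label{bar}
Let $\rho_*=\si^{5/4}(1+\si)^{-3/2}$, and put
\[
\rho_k=\si^2G+\eta\rho_*\quad(k\le2),\qquad \rho_k=\si^{3/2}G+\eta\rho_*\quad(k\ge3).
\]
There are $\eta,c>0$ such that, for all $k$ and all $\si>0$,
\[
\mathcal A_k\rho_k\ge c\rho_k+\mathbf 1_{k=2}\,\tfrac32\si GS,\qquad \int_0^\infty\rho_2\frac{d\xi}{\xi}\le\frac54 .
\]
\end{lemma}

\begin{proof}
We have $\ell(\si^nG)=\si^{n-1}G\,[n(1-G)-\si G]$. Also $P_2(\si^2G)\le\si Q$ and $P^+(\si^{3/2}G)\le\frac12\si^{1/2}(Q+\si G)$. Therefore
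\[
\mathcal A_2(\si^2G)\ge\si G(1-G),\qquad \mathcal A_3(\si^{3/2}G)\ge\si^{1/2}GQ .
\]
By \eqref{S}, both $\mathcal A_2(\si^2G)-\frac32\si GS$ and $\mathcal A_3(\si^{3/2}G)$ are positive on $(0,\infty)$.

The ratio $\ell\rho_*/\rho_*$ tends to $1/4$ at $0$ and to $1$ at infinity. The terms $GP_2\rho_*$ and $GP^+\rho_*$ are $O(\si^{3/2})$ at $0$ and decay exponentially at infinity. So $\mathcal A_k\rho_*\ge\rho_*/8$ outside a compact interval of $(0,\infty)$. Choose $\eta$ so small that the positivity above survives on that interval. Since $\rho_k\le C\rho_*$, the first inequality follows. The second holds for small $\eta$, because $\int_0^\infty\xi e^{-\xi}d\xi=1$.
\end{proof}

We now define
\[
[g]=\max\Big\{\tfrac23|\beta|,\ \sup_{k,\si}|h_k(\si)|/\rho_k(\si)\Big\}.
\]
By \eqref{tay}, $[g]\le C\|g\|_{\mathcal Y}$.

\begin{proposition}\label{lin}
Let $g(s)\in\mathcal Y$ be smooth in $(y,s)$, with compact support locally uniformly in $s$. Then
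\[
D^-[g]\le-c[g]+C\|g_s-\mathcal Lg\|_{\mathcal Y}.
\]
\end{proposition}

\begin{proof}
Put $F=g_s-\mathcal Lg\in\mathcal Y$, and assume $[g]>0$. The maximum defining $[g]$ is attained, by \eqref{tay} and because $h_k\to0$ uniformly as $k\to\infty$.

If $[g]=\frac23|\beta|$, then \eqref{coord} and Lemma \ref{bar} give
\[
\tfrac23\partial_s|\beta|\le\tfrac23\big(-\tfrac34+\tfrac58\big)[g]+[F].
\]
Otherwise $|h_k|$ touches $[g]\rho_k$ from below at some $\si>0$, where the two $\si$-derivatives agree. At that point, since $|\beta|\le\frac32[g]$,
\[
\partial_s|h_k|\le-[g]\big(\mathcal A_k\rho_k-\mathbf 1_{k=2}\tfrac32\si GS\big)+[F]\rho_k\le\big(-c[g]+[F]\big)\rho_k .\qedhere
\]
\end{proof}

We turn to the nonlinear problem. Take $W_0=w_0+A\ol{\varphi_{\de_0}}$, and write
\[
V=G_\de+f,\qquad G_\de(y)=\varphi_\de(\de y).
\]
All pointwise estimates below are stated on the cell $\de^{-1}\mathcal D$. Fix a smooth periodic function $p$, positive off $\Lambda$ and equal to $|x|^2$ on $B_{2r_0}$. The periodic weight $\Theta=(1+\de^{-2}p(\de y))^{5/2}$ is comparable to $\jy^5$. It satisfies $|\nabla^j\Theta|\le C\jy^{-j}\Theta$ for $j\le2$, and $|\Theta_s|\le C|\de_s/\de|\Theta$. Put
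\[
N=\max\{\|\Theta f\|_\infty,\|\nabla^5f\|_\infty\},\qquad \|f\|_*=\|f\|_{L^1(\de^{-1}\mathcal D)}+\|f\|_{C^{4,1/2}} .
\]
Interpolation on unit discs gives
\begin{equation}\label{int}
|\nabla^jf|\le CN\jy^{j-5}\quad(0\le j\le5),\qquad \|f\|_*\le CN .
\end{equation}

By \eqref{hyp} and the implicit function theorem, $W_0$ has a nondegenerate critical point $a(0)$, and at $s=0$
\[
|a-x_0|/\de_0+|M/A-1|+|\de/\de_0-1|\le C\de_0^7 .
\]
Hence $N\le C\de_0^2$, $\ep\le C\de_0^5$ and $\|\Om\|_{C^5}\le C\de_0^7$ at $s=0$. In the next three lemmas $\de_*$ is small, and we work on an interval $[0,s_*]$ on which
\begin{equation}\label{boot}
\de\le2\de_0,\qquad N\le\de^{3/2},\qquad\ep\le\de^3,\qquad\|\Om\|_{C^5}\le\de^4 .
\end{equation}

The first lemma shows that the pointwise bound on the spike controls all the non-local terms. Let $\K_\de(y)=\de\K(\de y)$ and $\wt v=\K_\de*f-(\K_\de*f)(0)$, with convolution over the cell.

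\begin{lemma}\label{nl}
We have
\begin{equation}\label{del}
m=\frac{\pi\de^2}{|\T|}+O(\de^3),\qquad(\de^{-2})_s=\frac\pi{|\T|}+O(\de).
\end{equation}
Moreover $v=U+\wt v+e$, where $\|\wt v\|_{C^5}\le C\|f\|_*$, $|e|\le C\de^2\jy$, and $|\nabla^je|\le C\de^2$ for $1\le j\le5$.
\end{lemma}

\begin{proof}
The formula for $m$ follows from \eqref{int}. Since $|\K_\de|\le C/|y|$, interior Schauder estimates for the div--curl system give $\|\K_\de*h\|_{C^5}\le C\|h\|_*$, uniformly in $\de$. This bounds $\wt v$. It also gives $\|\K_\de^\perp*\Om\|_{C^5}\le C\de^2$.

By \eqref{ker}, $\K_\de*G_\de-U$ vanishes at $0$, and its derivatives of orders $1$ to $5$ are $O(\de^2)$. Recall that $u/(M\de)=\K_\de*V+\K_\de^\perp*\Om$. Thus $\nabla v(0)$ is a multiple of the identity up to $O(\de^{3/2})$.

The matrix $\nabla^2V(0)+2I=\nabla^2f(0)$ is trace-free and $O(\de^{3/2})$. So \eqref{mod} gives $v(0)=O(\de^3)$ and $\kappa=\dv v(0)-1=O(\de^3)$. Now $(\de^{-2})_s=\de^{-2}(m+\kappa)$, which proves \eqref{del}. In particular $\de_s/\de=O(\de^2)$, and the bounds on $e$ follow.
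\end{proof}

By \eqref{V}, the perturbation solves
\begin{equation}\label{f}
f_s+v\cdot\nabla f-\ep\Delta f=(2G_\de-1+f+4\ep)f-\wt v\cdot\nabla G_\de+\mathcal E,
\end{equation}
where
\[
\mathcal E=-e\cdot\nabla G_\de+\ep(\Delta G_\de+4G_\de)+\big(G_\de^2-G_\de-U\cdot\nabla G_\de-\partial_sG_\de\big).
\]
The last bracket is due only to the cut-off and is exponentially small. Hence $|\nabla^j\mathcal E|\le C\de^2\jy^{-5}$ for $j\le5$.

Let $\chi_\de(y)=\chi(\de y)$, and regard $g=\chi_\de f$ as a compactly supported function on $\R^2$. The normalisation of $V$ at $0$ means that $g\in\mathcal Y$.

\begin{lemma}\label{low}
We have $[g]\le C\de^2$.
\end{lemma}

\begin{proof}
From \eqref{f},
\begin{align*}
g_s-\mathcal Lg={}&\chi_\de\big\{-(\wt v+e)\cdot\nabla f+\ep(\Delta f+4f)+f^2+2(G_\de-G)f+\mathcal E\big\}\\
&+(\partial_s\chi_\de+U\cdot\nabla\chi_\de)f+\big(v^0[g]\cdot\nabla G-\chi_\de\,\wt v\cdot\nabla G_\de\big).
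\end{align*}
By \eqref{int}, \eqref{boot} and Lemma \ref{nl}, all terms except the last bracket are $O(\de^2)$ in the norm $\|\cdot\|_{\mathcal Y}$. For that bracket we write, on the cell,
\[
\K_\de*f-\K_0*g=\K_\de*\big((1-\chi_\de)f\big)+\de\,\mathcal R(\de\,\cdot)*g .
\]
Both in the supremum norm and in $C^3(B_1)$, the two terms are $O(\de^3N)$ and $O(\de N)$ respectively. Thus $\|g_s-\mathcal Lg\|_{\mathcal Y}\le C\de^2$, and Proposition \ref{lin} gives $D^-[g]\le-c[g]+C\de^2$. Initially $[g]\le C\de_0^2$, and $|\de_s/\de|\le C\de_0^2$ is much smaller than $c$. The claim follows by integration.
\end{proof}

\begin{lemma}\label{high}
We have $N\le C\de^2$ and $\|\Om\|_{C^5}\le C\de_0^7e^{-cs}$.
\end{lemma}

\begin{proof}
Choose a maximum point of $\Theta|f|$ in the cell. There \eqref{f} and Lemma \ref{nl} give
\[
\partial_s(\Theta|f|)\le\big(-1+C\jy^{-2}+C\de\big)\Theta|f|+C\|f\|_*+C\de^2\le-\tfrac12\Theta|f|+C\|f\|_*+C\de^2 .
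\]

The symmetric matrix $\nabla U$ has eigenvalues $\frac{1-G}{2\si}$ and $\lambda=G-\frac{1-G}{2\si}$, and $\lambda$ is the smaller one. Since $Q\le\si/e$,
\begin{equation}\label{damp}
2G-1-5\lambda=-1-\frac G2+\frac{5Q}{2\si}\le-1+\frac5{2e}<-\frac1{15}.
\end{equation}
Apply $\nabla^5$ to \eqref{f}, and take the scalar product with $\nabla^5f$ at a maximum point of $|\nabla^5f|$. The five terms in which exactly one derivative falls on $v$ contribute at most $(-5\lambda+C\de)|\nabla^5f|^2$. The remaining commutator terms, and $\nabla^5(\wt v\cdot\nabla G_\de)$, are bounded by $C\|f\|_*$. Combining this with the first estimate and \eqref{damp}, we obtain
\begin{equation}\label{DN}
D^-N\le-\tfrac1{20}N+C\|f\|_*+C\de^2 .
\end{equation}

For each $\alpha>0$ we claim that $\|f\|_*\le\alpha N+C_\alpha[g]$ when $\de$ is small. By \eqref{int}, the region $|y|\ge R$ contributes at most $CNR^{-1/2}$ to $\|f\|_*$. Fix $R$ large. On $B_{R+1}$ we have $f=g$, and $[g]$ controls the norm $\sup_k\sup_{\si\le(R+1)^2}|f_k(\si)|$. Since $C^5$ embeds compactly in $C^{4,1/2}$ on this disc, Ehrling's lemma proves the claim.

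With $\alpha$ small, \eqref{DN} and Lemma \ref{low} give $D^-N\le-N/40+C\de^2$. Hence $N\le C\de^2$.

The maximum principle in \eqref{O} gives $\|\Om\|_\infty\le C\de_0^7e^{-s/2}$. The zero-order coefficient in \eqref{O} is at most $2G-1+C\de$. So the computation above also yields
\[
D^-\|\nabla^5\Om\|_\infty\le-\tfrac1{20}\|\nabla^5\Om\|_\infty+C\|\Om\|_{C^4}\le-\tfrac1{40}\|\nabla^5\Om\|_\infty+C\|\Om\|_\infty,
\]
and the second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
While \eqref{boot} holds, \eqref{del} shows that $\de$ decreases and that $\de\ge\de(0)e^{-C\de_0^2s}$. By \eqref{M}, $0.9\le M_s/M\le1.1$, so $\ep\le C\de_0^5e^{-s/2}$. Together with Lemma \ref{high}, this makes every inequality in \eqref{boot} strict if $\de_*$ is small.

On bounded intervals of $s$ the function $w$ is bounded and the critical point $a$ stays nondegenerate. By continuity, the rescaled solution therefore exists and satisfies \eqref{boot} for all $s\ge0$. Then $\max w\ge M(1-m)\to\infty$, while $T_\nu=\int_0^\infty M^{-1}ds\le2/A$.
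\end{proof}

\section{Proof of Theorem \ref{t2}}\label{sec:gen}

We insert a tall spike into an inviscid solution at a late time and solve backwards. The spike then collapses into a small bump.

Let $(w_0,\om_0)$ be smooth with $w_0\not\equiv0$; such data are dense in $\mathcal X$. Let $\alpha>0$. Use \eqref{lag} with $W_0=w_0$, and choose $t_1\in(0,T_0)$ so that $\tau_1=\tau(t_1)$ satisfies
\begin{equation}\label{tau1}
0<1/\tau_1-\max w_0<\alpha .
\end{equation}
Let $(w_1,\om_1)$ be the inviscid solution at time $t_1$. Let $x_*$ be the position at that time of a particle issued from a maximum point of $w_0$. In this section constants may depend on this solution and on $t_1$, and $o(1)$ refers to $\de\to0$.

Restart \eqref{lag} at time $t_1$ from $w_1$, and run it backwards with $\tau=-\vt$. Denote the flow by $Y$, its Jacobian by $J$ and the normalising factor by $\Psi$. The original datum is reached at some $\vt=\vt_1>0$, and $1+\vt w_1\ge c$ for $0\le\vt\le\vt_1$.

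Now put $A=\de^{-20}$, and for $0\le\vt\le\vt_1$ define
\[
\wt W_1=w_1+A\varphi_\de(\cdot-x_*),\qquad \wt\Psi=\ol{(1+\vt\wt W_1)^{-1}},\qquad \wt J=\frac1{\wt\Psi(1+\vt\wt W_1)} .
\]
Let $\wt w_1$ be $\wt W_1$ minus its average. Let
\[
\wt\om_1=\wt J(\vt_1)\big(\om_0\circ Y(\vt_1)-c_\de\big),
\]
where the constant $c_\de$ makes the average zero. Since $\wt W_1\ge w_1$, the backward inviscid solution from $(\wt w_1,\wt\om_1)$ is smooth for $0\le\vt\le\vt_1$. Its flow $\wt Y$ has Jacobian $\wt J$. Let $(\wt w_0,\wt\om_0)$ be its value at $\vt_1$.

Let $B$ be the disc of radius $\de^{1/2}$ about $x_*$. Outside $B$ we have $\wt W_1-w_1=o(1)$ uniformly. It follows that $\wt\Psi-\Psi=o(1)$, $\wt J\le C$ and $c_\de=o(1)$. Also $\wt J-J$ and $\wt\om_1-\om_1$ are $o(1)$ outside $B$. All these estimates are uniform in $\vt$.

\begin{lemma}\label{flow}
We have $\wt Y-Y=o(1)$ uniformly on $\T\times[0,\vt_1]$.
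\end{lemma}

\begin{proof}
By \eqref{lag}, $\partial_\vt\wt Y=-\wt b(\wt Y)$, where
\[
\wt b(x)=\int_\T\Big\{\K\big(x-\wt Y(x')\big)\frac{\wt W_1\wt J}{1+\vt\wt W_1}(x')+\K^\perp\big(x-\wt Y(x')\big)\,\wt\Psi^2\,\wt\om_1(x')\Big\}dx' .
\]
The same formula without tildes defines a smooth field $b$ with $\partial_\vt Y=-b(Y)$.

We have $|\wt W_1/(1+\vt\wt W_1)|\le C\min\{A,1/\vt\}$. Also $|\wt\om_1/\wt J|\le C$, because $\wt J(\vt_1)\le C\wt J(\vt)$. The set $\wt Y(B)$ has area $O(\de)$. So $B$ contributes at most $C\de^{1/2}\min\{A,1/\vt\}$ to $\wt b$, and likewise to $b$. The integral of this bound in $\vt$ is $O(\de^{1/2}\log A)=o(1)$.

Outside $B$ the densities multiplying the kernels are bounded and converge uniformly, and both Jacobians are bounded below. Let $E=\|\wt Y-Y\|_\infty$. Split the integral according to whether $|x-Y(x')|\le2E$, and use the mean value theorem on the other part. This gives
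\[
\int_{\T\setminus B}\big|\K(x-\wt Y)-\K(x-Y)\big|\,dx'\le CE\log(e+1/E).
\]
Hence $E(\vt)\le o(1)+C\int_0^\vt E\log(e+1/E)$, and Osgood's lemma completes the proof.
\end{proof}

\begin{lemma}\label{close}
We have $\|\wt w_0-w_0\|_\infty\le\alpha+o(1)$ and $\|\wt\om_0-\om_0\|_\infty=o(1)$.
\end{lemma}

\begin{proof}
We evaluate everything at $\vt_1$. By construction $\wt\om_0\circ\wt Y=\om_0\circ Y-c_\de$, so the second claim follows from Lemma \ref{flow}.

By \eqref{lag}, $w_0\circ Y=\mathcal M(w_1)$, where
\[
\mathcal M(\xi)=\frac{\xi}{\Psi^2(1+\vt_1\xi)}-\mathrm{const}
\]
is increasing and bounded on $[\min w_1,\infty)$. The forward formula expresses $w_1$, along particle paths, as a M\"obius function of $w_0$ with its pole at $1/\tau_1$. The two M\"obius maps are inverse to each other on an interval, hence everywhere. So $\mathcal M(\infty)=1/\tau_1$.

The coefficients of the corresponding map for the perturbed solution converge to those of $\mathcal M$, by bounded convergence. Thus $\wt w_0\circ\wt Y=\mathcal M(\wt W_1)+o(1)$ uniformly. Outside $B$ this equals $w_0\circ Y+o(1)$. In $B$, the value $\mathcal M(\wt W_1)$ lies between $w_0\circ Y=\max w_0+o(1)$ and $1/\tau_1$. Now apply \eqref{tau1} and Lemma \ref{flow}.
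\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
For $j\le5$ we have $|\nabla^j\wt W_1|\le C\de^{-2j}(1+\vt_1\wt W_1)$. Hence $\|\wt J(\vt_1)\|_{C^5}\le C\de^{-10}$, and for small $\de$
\[
\|w_1\|_{C^5}+\|\wt\om_1\|_{C^5}\le C\de^{-10}<A\de^7 .
\]
So $(\wt w_1,\wt\om_1)$ satisfies \eqref{hyp} for every $\nu\le1$, with $\de_0=\de$ and $x_0=x_*$.

Fix such a $\de$, small enough that $(\wt w_0,\wt\om_0)$ is within $2\alpha$ of $(w_0,\om_0)$. The inviscid solution from $(\wt w_0,\wt\om_0)$ is smooth up to the positive time at which it equals $(\wt w_1,\wt\om_1)$. At that time the viscous solutions converge to it in $C^5$. Therefore $(\wt w_0,\wt\om_0)\in\mathcal B_\nu$ for all small $\nu>0$.

This proves the first assertion. It also shows that each open set $\bigcup_{j\ge n}\mathcal B_{\nu_j}$ is dense, and Baire's theorem gives the second.
\end{proof}

\section{Proof of Theorem \ref{t3}}\label{sec:sym}

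Here the solution need not be close to any profile, and we have no uniform control of its derivatives away from the peak. We use a barrier to show that the fluid keeps flowing out of a neighbourhood of the peak. The outflow then keeps that neighbourhood smooth.

Take $W_0=w_0-\min w_0$, so that $W\ge0$. The symmetry persists by uniqueness, so we may take $a=0$. Then $v(0)=0$ and $V=1-\mu|y|^2+O(|y|^4)$, and \eqref{mod} becomes
\begin{equation}\label{kap}
\kappa=-\frac{\ep}{4\mu}\big(\Delta^2V(0)-16\mu^2\big).
\end{equation}

\begin{lemma}\label{out}
Let $0<r\le1$. Assume that $0\le1-V\le\min\{1,|y|^3\}+r$ on $\R^2$, and that $|\kappa|,|\Om|\le r$. Then, with an absolute constant $C$, for $|y|\le1$,
\[
|v-y/2|\le C|y|(|y|+r),\qquad \frac{2y\cdot v}{|y|^2}\ge1-\frac32|y|^2+\frac35|y|^3-Cr .
\]
\end{lemma}

\begin{proof}
Identify $y$ with $z\in\mathbb C$. As in \cite{ej}, we average the Cauchy kernel over the four rotations, and \eqref{dc} gives
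\[
v_1-iv_2=\frac1{2\pi}\int_{\R^2}\frac{z^3}{z^4-\zeta^4}\,(V+\kappa-i\Om)(\zeta)\,d\zeta .
\]
Indeed, the difference of the two sides is entire and grows at most linearly. By symmetry it contains only the powers $z^3,z^7,\dots$, so it vanishes.

The constant density $1$ produces the field $y/2$. The first estimate follows from $|V-1|\le|\zeta|+r$ by scaling.

For the second, put $k=\operatorname{Re}\frac{z^4}{z^4-\zeta^4}$ and $\xi=|\zeta|^2$. Then
\[
2y\cdot v=\si-\frac1\pi\int k\,(1-V)\,d\zeta+O(r\si).
\]
For $\xi<\si$, the kernel $k$ is positive and has angular mean $1$. For $\xi>\si$, let $q=(z/\zeta)^4$. Then $k$ is the derivative of $\arg(1-q)$ with respect to $\arg q$. So its positive part has angular mean $\frac1\pi\arcsin|q|\le\frac12(\si/\xi)^2$. Therefore
\[
2y\cdot v\ge\si-\int_0^\si\xi^{3/2}d\xi-\frac{\si^2}2\int_\si^\infty\min\{1,\xi^{3/2}\}\frac{d\xi}{\xi^2}-Cr\si,
\]
which is the stated bound.
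\end{proof}

\begin{lemma}\label{reg}
There is an absolute constant $\eta>0$ with the following property. Put $Z=(V-1,\Om)$, and let $0<r\le1$ and $s_*\ge1$. Assume that on $B_{2r}\times[0,s_*]$
\[
|Z|+|\kappa|+\frac{|v-y/2|}r\le\eta,\qquad0<\ep\le\eta r^2,\qquad|\ep_s|\le2\ep,\qquad0\le m\le\frac1{10}.
\]
Assume also that $r^4|\nabla^4Z|\le\eta$ on $B_{2r}\times[0,1]$. Then $r^4|\nabla^4Z|<4$ on $\ol{B_{r/2}}\times[0,s_*]$.
\end{lemma}

\begin{proof}
Dilate so that $r=1$, and keep the letter $\ep\le\eta$ for the new diffusion coefficient. By \eqref{V} and \eqref{O},
\[
Z_s+v\cdot\nabla Z-\ep\Delta Z=F(Z,s).
\]
Here $F$ is a quadratic polynomial in $Z$ with bounded coefficients, $|F|\le C\eta$, and the symmetric part of $D_ZF$ is at most $1+C\eta$. The field $b=v-y/2$ has divergence $Z_1+\kappa$ and curl $Z_2$.

Rescale both space and time by the current value of $\ep$. The equation becomes uniformly parabolic with bounded drift. Apply alternately the interior $W^{2,1}_p$ estimate to the spatial derivatives of $Z$ and the Schauder estimate to $b$. This gives
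\begin{equation}\label{crude}
|\nabla^4Z|\le C_0\eta\,\ep^{-4}\quad\text{on }B_1\times[1,s_*].
\end{equation}

Let $d=1-|y|^2$, and let $H=(C_0L^4+2)\eta$, where $L$ is to be chosen. Suppose that $d^4|\nabla^4Z|$ reaches $H$ in $B_1$ for the first time at $(y_0,s_0)$. Then $s_0>1$, and $d(y_0)>L\ep$ by \eqref{crude}. Interpolation and the Schauder estimate on the disc of radius $d(y_0)/4$ about $y_0$ give, at this point,
\[
d^j\big(|\nabla^jZ|+|\nabla^jb|\big)\le CH\qquad(0\le j\le4).
\]

Differentiate the equation four times. The drift $y/2$ contributes the rate $-2$, and the reaction contributes at most $1+C\eta$. Transport of the weight contributes $4v\cdot\nabla d/d\le(-4|y|^2+C\eta)/d$. Hence at $(y_0,s_0)$
\[
0\le\partial_s\big(d^4|\nabla^4Z|\big)\le H\Big(-1-\frac{4|y|^2}d+\frac{C\ep}{d^2}+\frac{CH}d\Big)\le\frac Hd\Big(-1+\frac CL+CH\Big).
\]
This is impossible if we choose $L$ large and then $\eta$ small. We may also assume $H\le1$, and the lemma follows since $(4/3)^4<4$.
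\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
\emph{The inviscid solution.} The maximum of $W_0$ is unique and nondegenerate. So in \eqref{lag}, as $\tau\uparrow\tau_*=1/W_0(0)$, the factor $\Phi$ is comparable to $|\log(\tau_*-\tau)|$. Hence $T_0<\infty$, and
\[
M=\frac1{\Phi^2(\tau_*-\tau)}\to\infty,\qquad \ol W\le\frac C{\Phi^3(\tau_*-\tau)},\qquad|\om|\le C\Phi .
\]
Thus $m\to0$ and $\|\Om\|_\infty\to0$. By \eqref{M}, $s\to\infty$. Since $\kappa=0$, the product $\de^2\Phi$ is constant, and so $\de\to0$. At every time, $W$ attains its maximum only at $0$.

\emph{Choice of constants.} Fix a small absolute constant $r$, and set $K=4r^{-4}$ and $r_1=1/(4K)$. Choose $t_1<T_0$ such that the inviscid solution has $m\le1/20$ and $|\Om|\le r/2$ for $t\ge t_1$. We count $s$ from $t_1$.

The time $s$ does not depend on $\mu$, whereas $\de$ is proportional to $\sqrt\mu$. We may therefore fix $\mu\le r_1/4$ so small that, for $0\le s\le1$, the inviscid solution satisfies
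\[
\de\le r_0/2,\qquad r^4|\nabla^4Z|\le\eta/2,\qquad1-V\le r_1|y|^2/2 .
\]
Put $r_2=(\mu/2K)^{1/2}<r_1$. Choose $0<\theta<\mu r_2^2/4$ such that, for these times, $V\le1-2\theta$ in the part of the cell outside $B_{r_2}$.

From now on $\nu>0$ is small, and $C',c'$ denote constants independent of $\nu$ and $s$. By the inviscid limit, the following conditions hold strictly for $0\le s\le1$:
\begin{itemize}
\item[(a)] $V\le1-\theta$ in the part of the cell where $|y|\ge r_2$;
\item[(b)] $1-V\le|y|^3$ for $|y|\ge r_1$;
\item[(c)] $|\nabla^4V|\le K$ for $|y|\le r/2$;
\item[(d)] $m\le1/10$.
\end{itemize}
Suppose that they hold on $[0,s_*]$, with $s_*\ge1$. We show that they hold strictly.

\emph{First consequences.} By (c) and \eqref{kap}, $|\kappa|\le C'\ep$. Since $\ep_s/\ep=-1+3m+4\mu\ep+\kappa$, condition (d) gives $-2\le\ep_s/\ep\le-1/2$. Thus $\ep\le C'\nu e^{-s/2}$. From $\de_s/\de\le|\kappa|/2$ we obtain
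\begin{equation}\label{mono}
\de(s)\le2\de(s')\quad\text{for }s'\le s .
\end{equation}
The maximum principle in \eqref{O} gives $|\Om|\le r$. By (c) and the symmetry, $\big|V-1+\mu|y|^2\big|\le K|y|^4$ in $B_{r/2}$. Hence
\begin{equation}\label{tip}
V\le1-\mu|y|^2/2\quad(|y|\le r_2),\qquad|1-V|\le r_1^3/2\quad(|y|\le r_1).
\end{equation}
So $0\le V\le1$, and Lemma \ref{out} applies.

\emph{Condition (a).} It is strict on $|y|=r_2$ by \eqref{tip}. At any other point of equality, \eqref{V} would give $0\le V_s\le4\mu\ep-\theta(1-\theta)<0$.

\emph{Condition (b).} It is strict on $|y|=r_1$ by \eqref{tip}, and for $|y|>1$ because $V\ge0$. Suppose that equality holds at a point with $\varrho=|y|\in(r_1,1]$. Apply $\partial_s+v\cdot\nabla-\ep\Delta$ to $|y|^3-1+V$ there. By \eqref{V} and Lemma \ref{out},
\[
0\ge3\varrho\,y\cdot v-\varrho^3(1-\varrho^3)-9\ep\ge\varrho^3\Big(\frac12-\frac94\varrho^2+\frac{19}{10}\varrho^3-Cr\Big)-9\ep .
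\]
The cubic in the bracket has its minimum at $\varrho=15/19$, where it equals $47/1444>0$. Since $r$ and $\nu$ are small, this is a contradiction.

\emph{Condition (c).} For small $r$, Lemma \ref{out} and the bounds above verify the hypotheses of Lemma \ref{reg}. That lemma gives strict inequality.

\emph{Condition (d).} Let $\Gamma$ be the convex $C^1$ function that equals $V/(1-V)$ for $V\le1-\theta$ and is affine for $V\ge1-\theta$. Then $V\le\Gamma(V)\le V/\theta^2$. Let $I$ be the integral of $\Gamma(V)$ over the cell. Convexity gives the viscous term a good sign, so
\[
I_s\le\int\Big\{\Gamma'(V)(V^2-V+4\mu\ep V)+(V+\kappa)\Gamma(V)\Big\}dy .
\]
Where $V\le1-\theta$, we have the identity $\Gamma'(V)(V^2-V)+V\Gamma(V)=-V$. By (a), the remaining set lies in $B_{r_2}$. Hence $I_s\le-c'I+C'$. So $I$ is bounded, and
\begin{equation}\label{mass}
m\le C'\de^2 .
\end{equation}
With this $C'$, choose $s_2$ such that the inviscid solution has $4C'\de(s_2)^2\le1/20$. For $s\le s_2$, the inviscid limit gives $m<1/10$. For $s\ge s_2$ the same follows from \eqref{mono} and \eqref{mass}.

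\emph{Conclusion.} On bounded intervals of $s$, the quantities $w$, $\log M$ and $\log\de$ stay bounded. So the rescaled solution exists and satisfies (a)--(d) for all $s\ge0$. By \eqref{M}, $M\ge c'e^{s/2}$. Hence $\max w=M(1-m)\to\infty$, and
\[
T_\nu=t_1+\int_0^\infty\frac{ds}{M}<\infty .
\]
For each fixed $s$, $M(s)$ converges to its inviscid value as $\nu\to0$. Dominated convergence gives $T_\nu\to T_0$.
\end{proof}

\section{Blow-up rate and blow-up pattern}\label{sec:rate}

We now read off the asymptotic behaviour. Write $T=T_\nu$ and $L(t)=|\log(T-t)|$, and measure distances on $\T$.

\begin{theorem}\label{t4}
The blowing-up solutions of Theorems \ref{t1}, \ref{t2} and \ref{t3} satisfy
\[
(T-t)\max w(\cdot,t)\to1\quad\text{as }t\uparrow T .
\]
For those of Theorems \ref{t1} and \ref{t2}, the centre $a(t)$ converges to a point $a_*\in\T$, and
\[
\sup_{x\in\T}\Big|(T-t)\,w(x,t)-\exp\Big(-\frac{\pi L(t)}{|\T|}\,|x-a(t)|^2\Big)\Big|\to0 .
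\]
For the same solutions, locally uniformly in $\T\setminus\{a_*\}$,
\[
(T-t)L(t)\,w(x,t)\to-1,\qquad(T-t)L(t)\,u(x,t)\to|\T|\,\K(x-a_*).
\]
\end{theorem}

\begin{proof}
In the setting of Theorem \ref{t1}, $m\to0$ by \eqref{del}. In that of Theorem \ref{t3} with $\nu>0$, condition (b) gives $m\ge c'\de^2$. Thus $(\de^{-2})_s\ge c'-C'\ep\de^{-2}$, so $\de\to0$, and $m\to0$ by \eqref{mass}. The case $\nu=0$ was treated at the start of that proof.

In all cases \eqref{M} gives $M_s/M\to1$. It follows that
\[
(T-t)M(s)=\int_s^\infty\frac{M(s)}{M(s')}\,ds'\to1,\qquad s/L(t)\to1,
\]
which proves the rate.

Under \eqref{hyp}, relation \eqref{del} gives $\de^{-2}\sim\pi s/|\T|$ and $m\sim1/s$. Lemmas \ref{nl} and \ref{high} give
\[
w=M\big(\varphi_\de(\cdot-a)+f-m\big),\qquad u=M\big((\K*\varphi_\de)(\cdot-a)+O(\de^3)\big),
\]
with $|f|\le C\de^2\jy^{-5}$. They also give $a_s=u(a)/M-\de\,v(0)=O(\de^3)$, which is integrable in $s$. The remaining assertions follow.
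\end{proof}

\begin{rem}
The pattern depends neither on the data nor on the viscosity. The axial compression concentrates in a round Gaussian core whose radius shrinks like $L(t)^{-1/2}$. Outside the core the horizontal flow approaches that of a point source, and $\gamma=-w$ tends to $+\infty$. So $w$ blows up at every point other than $a_*$, in contrast with the single-point blow-up of \cite{ks}.
\end{rem}

\section{Conclusions}\label{sec:con}

The pressure in \eqref{s1} acts as an inhibitor that sees only a spatial average. As in the Gierer--Meinhardt problem, such an inhibitor cannot stop a concentrated peak. Viscosity does not stop it either, because the peak drives an outflow that keeps it far wider than the diffusion length. The resulting blow-up is stable (Theorem \ref{t1}) and generic at high Reynolds number (Theorem \ref{t2}). It also occurs, for small viscosity, from every symmetric datum with a single nondegenerate peak (Theorem \ref{t3}).

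These results have limits. The genericity is in the supremum norm, and on the residual set it holds along a sequence of viscosities. We have not proved that Theorem \ref{t3} holds without symmetry, nor that its solutions approach the Gaussian pattern. Finally, all the flows considered have infinite energy, and stability is meant within the class \eqref{s1}--\eqref{s3}. Nothing is claimed about finite-energy solutions of the Navier--Stokes equations.

\end{document}
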